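\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Kzar}{K^{\mathrm{zar}}}
\newcommand{\KQ}{K^Q}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pt}{\mathbf{pt}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MSpec}{MSpec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{$K$-theory of Smooth Complete Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
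\begin{abstract}
We give a short proof of the theorem of Haesemeyer and Weibel that the
$K$-theory of a smooth proper toric monoid scheme is a wedge of sphere
spectra, by showing that its homology is concentrated in degree zero.
\end{abstract}
\maketitle

Haesemeyer and Weibel \cite{HW26} attach a spectrum $\Kzar(X)$ to a
monoid scheme $X$ by sheafifying the $K$-theory of \cite{ELY}, and use it
to define the higher $K$-groups of a matroid. We reprove their main
theorem \cite[Thms.\,0.3 and 5.2]{HW26}. In its statement, $X_k$ is the
toric variety over $k$ determined by $X$, and $\pi_n^s$ is the $n$-th
homotopy group of the sphere spectrum $\bbS$.

\begin{thm}\label{thm:intro}
For every smooth proper toric monoid scheme $X$, the group $\Kzar_0(X)$
is free abelian, and the natural map
\[ \mu^X:\Kzar_0(X)\otimes\bbS\to\Kzar(X) \]
is a weak equivalence. For every field $k$, realization identifies
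$\Kzar_0(X)$ with $K_0(X_k)$. Hence $K_0(X_k)$ is free and does not
depend on $k$, and $\mu^X$ induces natural isomorphisms
\[ K_0(X_k)\otimes_\Z\pi_n^s\xrightarrow{\sim}\Kzar_n(X). \]
\end{thm}

The proof in \cite{HW26} compares $\Kzar$ with $K'$-theory, establishes a
projective bundle formula and descent for blow-ups, and then connects $X$
to projective space by the factorization theorem of Morelli and
W\l{}odarczyk. We use none of these steps, and work only with the fan
of $X$.

In Sections \ref{sec:fans} and \ref{sec:K}, we write $\Kzar(X)$ as a
homotopy limit of suspension spectra of tori, with one torus $T^c$ for
each cone of codimension $c$, and compare it with $K(X_k)$. The only
inputs from $K$-theory are the Barratt--Priddy--Quillen theorem and, for
the comparison, Zariski descent and the Fundamental Theorem.

Section \ref{sec:main} contains the proof, which consists of filtering
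this limit in two ways. If the fan is smooth, the limit is built from the
spectra $\Sigma^\infty_+T^c$, whose cells have dimension $\ge0$. If the
fan is complete, it is built from the spectra $\Omega^c\Sigma^\infty_+T^c$,
whose cells have dimension $\le0$. If both hold, it is a wedge of copies
of $\bbS$ by the Hurewicz theorem. Section \ref{sec:matroids} records
consequences for $K'$-theory and for matroids.

Several of the ideas have earlier sources. The computation of the
$K$-theory of a toric variety from a diagram of tori appears in work of
Totaro, presented in \cite{Gub}. Our two bounds are analogues of the two
halves, $q<p$ and $q>p$, of the vanishing of $H^q(X_k,\Omega^p)$ for
$p\ne q$; in particular, the shift by codimension is the one in Danilov's
complex for a complete fan \cite[\S12]{Dan}. A related shift for diagrams
of spectra is studied in \cite{Hut}. The last step is the familiar
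description of the finite spectra of weight zero, in the language of
\cite{Bon}. The analogue of Theorem \ref{thm:intro} for the variety $X_k$
is due to Vezzosi and Vistoli \cite[Cor.\,6.10]{VV}; we do not use it.

\section{Sheaves on a fan.}\label{sec:fans}

We use the following dictionary; see \cite[Secs.\,4, 6 and 8]{CHWW} and
\cite[Ch.\,2]{Ful}. Every toric monoid scheme $X$ comes from a fan
$\Delta$ in a lattice $N$, say of rank $d$. Put $M=\Hom(N,\Z)$, and write
$\tau\le\sigma$ if $\tau$ is a face of $\sigma$. The points of $X$ are the
cones of $\Delta$, and a set of cones is open when it is closed under
passing to faces. The smallest open set containing $\sigma$ is
\[
U_\sigma=\{\tau:\tau\le\sigma\}=\MSpec A(\sigma),\qquad
A(\sigma)=(\sigma^\vee\cap M)_*.
\]
The group of units of $A(\sigma)$ is the lattice
$M(\sigma)=\sigma^\perp\cap M$, whose rank is the codimension of $\sigma$.
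If $X$ is smooth, each cone is spanned by part of a basis of $N$. If $X$
is proper, $\Delta$ is complete: its cones cover $N_\R$.

\begin{defn}
A presheaf of spectra $\cE$ on $X$ is a {\it sheaf} if
$\cE(\emptyset)\simeq*$ and, for all open $V$ and $W$, the spectrum
$\cE(V\cup W)$ is the homotopy pullback of
$\cE(V)\to\cE(V\cap W)\leftarrow\cE(W)$.
\end{defn}

By \cite{BG}, this is the same as satisfying Zariski descent. The stalk of
any presheaf at $\sigma$ is its value on $U_\sigma$. A map of sheaves
which is an equivalence on stalks is an equivalence on every open $V$, by
induction on the number of cones: if $\sigma$ is maximal in $V$, then $V$
is either $U_\sigma$ or the union of the smaller open sets $U_\sigma$ and
$V\setminus\{\sigma\}$.

In all diagrams indexed by cones, the arrows run from a cone to its faces.

\begin{lem}\label{lem:holim}
If $\cE$ is a sheaf and $V$ is open, then
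$\cE(V)\xrightarrow{\sim}\holim_{\sigma\in V}\cE(U_\sigma)$.
\end{lem}

\begin{proof}
A chain of cones lies in an open set as soon as its largest member does.
So the nerve of the poset $V\cup W$ is the union of the nerves of $V$ and
$W$, which meet in the nerve of $V\cap W$. Hence the right side is also a
sheaf in $V$. The map is an equivalence for $V=U_\sigma$, since $\sigma$
is then an initial object of the indexing category.
\end{proof}

\section{$\Kzar$ of a fan and its $k$-realization.}\label{sec:K}

Let $\KQ(Y)$ be the $K$-theory spectrum of vector bundles on a monoid
scheme $Y$, as in \cite{ELY}. By definition \cite[3.2]{HW26}, $\Kzar$ is
the fibrant replacement of the presheaf $\KQ$ for the Zariski topology.
Thus $\Kzar$ restricts to a sheaf on $X$, and $\KQ\to\Kzar$ is an
equivalence on stalks.

These stalks are known. Finitely generated projective sets over
$A=A(\sigma)$ are free, and $\KQ(U_\sigma)$ is the group completion of
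$\coprod_n B(A^\times\wr\Sigma_n)$; see \cite[Thm.\,2.6]{ELY}. By the
Barratt--Priddy--Quillen theorem \cite[Prop.\,3.6]{Seg}, the inclusion of
the term $n=1$ induces an equivalence
$\Sigma^\infty_+BA^\times\to\KQ(U_\sigma)$. This map is natural in $A$,
because base extension preserves the free $A$-set of rank one. Lemma
\ref{lem:holim} now gives, for every open $V\subseteq X$,
\begin{equation}\label{eq:model}
\Kzar(V)\simeq\holim_{\sigma\in V}F(\sigma),\qquad\text{where }
F(\sigma)=\Sigma^\infty_+BM(\sigma).
\end{equation}
The maps in the diagram $F$ come from the inclusions
$M(\sigma)\subseteq M(\tau)$ for $\tau\le\sigma$. If $\sigma$ has
codimension $c$, then $BM(\sigma)$ is a torus $T^c=(S^1)^c$.

Now let $k$ be a field. Realization of vector bundles gives a natural map
$\KQ(Y)\to K(Y_k)$. Here $K$ is the nonconnective $K$-theory of schemes,
which agrees with Quillen's on smooth varieties. It satisfies Zariski
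descent \cite[8.1]{TT}, so the map extends naturally to $\Kzar(Y)$. As
$K(Y_k)$ is a $K(k)$-module, we obtain the map in the next proposition,
which is the counterpart for $\Kzar$ of \cite[Thm.\,0.2]{HW26}.

\begin{prop}\label{prop:realization}
If $X$ is a smooth toric monoid scheme, then
$K(k)\wedge\Kzar(X)\to K(X_k)$ is a weak equivalence.
\end{prop}

\begin{proof}
Smashing with $K(k)$ preserves homotopy pullbacks of spectra, so both
sides define sheaves on $X$, and it is enough to compare stalks. At
$\sigma$, the map is the composite
\[
K(k)\wedge BM(\sigma)_+\to K\bigl(k[M(\sigma)]\bigr)
\to K\bigl(k[\sigma^\vee\cap M]\bigr)
\]
of the assembly map and base extension. The ring $k[M(\sigma)]$ is a
Laurent polynomial ring over $k$, and by smoothness $k[\sigma^\vee\cap M]$
is a polynomial ring over $k[M(\sigma)]$.

For a regular noetherian ring $R$, the Fundamental Theorem
\cite[V.6.3 and V.8.2]{WK} says that $K(R)\simeq K(R[t])$, and that
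$(a,b)\mapsto a+b\cdot[t]$ is an isomorphism
$K_n(R)\oplus K_{n-1}(R)\to K_n(R[t,t^{-1}])$. The second statement means
that the assembly map $K(R)\wedge B\Z_+\to K(R[t,t^{-1}])$ is an
equivalence. Adjoining one variable at a time, we see that both displayed
maps are equivalences.
\end{proof}

\section{$K$-theory of smooth complete fans.}\label{sec:main}

Let $E$ be a spectrum such that $\pi_0E$ is free abelian, and let
$\pi_0E\otimes\bbS$ be a wedge of copies of $\bbS$ indexed by a basis. Up
to homotopy, a map out of such a wedge is the same as a homomorphism on
$\pi_0$. So there is a unique, hence natural, homotopy class
\[ \mu:\pi_0E\otimes\bbS\to E \]
inducing the identity on $\pi_0$. On $\pi_n$ it is the map
$\pi_0E\otimes\pi_n^s\to\pi_nE$ sending $v\otimes\alpha$ to $v\circ\alpha$.

If $E$ is a ring spectrum with unit $u:\bbS\to E$, then
$v\circ\alpha=v\cup u_*(\alpha)$ by the unit axiom. Moreover $\mu$ is a
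ring map in the stable homotopy category, since this too can be checked on
$\pi_0$. For $E=\Kzar(X)$ the unit is pullback along $X\to\pt$, so $\mu$
is the map $\mu^X$ of \cite[(5.1)]{HW26}. Products play no further role.

Each of the two hypotheses of Theorem \ref{thm:intro} gives one bound on
$\Kzar(X)$.

\begin{prop}\label{prop:smooth}
If $X$ is a smooth toric monoid scheme, then $\Kzar(X)$ is an iterated
extension of the spectra $F(\sigma)$, $\sigma\in\Delta$, each occurring
once. In particular, it is connective.
\end{prop}

\begin{proof}
We can pass from $X$ to $\emptyset$ by removing one maximal cone at a
time. So it suffices to produce, for $V$ open and $\sigma$ maximal in $V$,
a fibration sequence
\[ F(\sigma)\to\Kzar(V)\to\Kzar(V\setminus\{\sigma\}). \]
Apply the sheaf property to the cover of $V$ by $U_\sigma$ and
$V\setminus\{\sigma\}$. By \eqref{eq:model}, the fiber of the restriction
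map is
\[ \Phi=\hofib\Bigl(F(\sigma)\to\holim_{\tau<\sigma}F(\tau)\Bigr). \]

Choose a basis $e_1,\dots,e_d$ of $N$ such that $e_1,\dots,e_s$ span
$\sigma$. The faces of $\sigma$ form an $s$-cube: for
$I\subseteq\{1,\dots,s\}$, let $\tau_I$ be the face obtained by omitting
the $e_i$ with $i\in I$. In terms of the dual basis,
\[ M(\tau_I)=M(\sigma)\times\prod_{i\in I}\Z e_i^*. \]
The functor $\Sigma^\infty_+B$ takes products to smash products. Hence the
cube $I\mapsto F(\tau_I)$ is the smash product of $F(\sigma)$ with $s$
copies of the basepoint inclusion $\iota:\bbS\to\Sigma^\infty_+S^1$, one
in each direction. The spectrum $\Phi$ is the total fiber of this cube,
and may be computed by taking fibers in one direction after another. Thus
\[ \Phi\simeq F(\sigma)\wedge\hofib(\iota)^{\wedge s}. \]
The cofiber of $\iota$ is $\Sigma\bbS$, so its fiber is $\bbS$, and
$\Phi\simeq F(\sigma)$.
\end{proof}

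We write $H_*$ for the integral homology of spectra.

\begin{prop}\label{prop:proper}
If $X$ is a proper toric monoid scheme, then $\Kzar(X)$ is an iterated
extension of the spectra $\Omega^{\operatorname{codim}\sigma}F(\sigma)$,
$\sigma\in\Delta$. In particular, $H_i(\Kzar(X))$ is zero for $i>0$, and
is free of finite rank for $i=0$.
\end{prop}

\begin{proof}
List the cones as $\sigma_1,\dots,\sigma_m$ in order of nondecreasing
dimension. Let $F_j$ be the diagram which agrees with $F$ on
$\sigma_1,\dots,\sigma_j$ and is $*$ elsewhere. Since arrows run from
cones to faces, these are subdiagrams $*=F_0\subset\dots\subset F_m=F$,
and $F_j/F_{j-1}$ is concentrated at $\sigma_j$ with value $F(\sigma_j)$.
Homotopy limits preserve cofibration sequences of spectra. So for the
first assertion it suffices to show that a diagram concentrated at one
cone $\sigma$ of codimension $c$, with value $E$, has homotopy limit
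$\Omega^cE$.

Such a diagram is the fiber of $E_P\to E_Q$, where
$P=\{\tau:\tau\ge\sigma\}$, $Q=\{\tau:\tau>\sigma\}$, and $E_P$ is the
diagram which is constant with value $E$ on $P$ and is $*$ elsewhere;
likewise for $E_Q$. In the cosimplicial formula for a homotopy limit
\cite[XI.5]{BK}, a chain of cones contributes the value of the diagram at
its smallest member. For $E_P$, this value is $E$ if the whole chain lies
in $P$, and is $*$ otherwise. Thus $\holim E_P$ is the function spectrum
$\Map(|P|_+,E)$, where $|P|$ is the realization of the nerve of $P$. The
same holds for $Q$, so the limit we want is $\Map(|P|/|Q|,E)$.

As $\Delta$ is complete, the images of the cones of $P$ in
$N_\R/\R\sigma\cong\R^c$ form a complete fan with poset $P$, the star of
$\sigma$ \cite[3.1]{Ful}. Its nonzero cones cut the unit sphere $S^{c-1}$
into cells, and $|Q|$ is the barycentric subdivision of this cell complex.
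The space $|P|$ is the cone on $|Q|$ with apex $\sigma$. Hence
$|P|/|Q|\cong D^c/S^{c-1}=S^c$, and the limit is $\Omega^cE$. (If $c=0$,
then $Q$ is empty and $|P|/|Q|$ means $|P|_+=S^0$.)

Finally, $H_i(\Omega^cF(\sigma))=H_{i+c}(T^c)$ is zero for $i>0$ and is
$\Z$ for $i=0$. The property in the second assertion is preserved by
extensions $E'\to E\to E''$. Indeed, if $E'$ and $E''$ have it, the long
exact sequence shows that $H_iE=0$ for $i>0$, and that $H_0E$ is an
extension of a subgroup of $H_0E''$ by $H_0E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Put $E=\Kzar(X)$. By Proposition \ref{prop:smooth}, $E$ is connective, so
$H_iE=0$ for $i<0$ and the Hurewicz map $\pi_0E\to H_0E$ is an
isomorphism. By Proposition \ref{prop:proper}, this group is free and
$H_iE=0$ for $i>0$. Therefore $\mu^X:\pi_0E\otimes\bbS\to E$ is defined,
and is a homology isomorphism between connective spectra. It is a weak
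equivalence by Whitehead's theorem.

Since $E$ is a wedge of copies of $\bbS$ and $K_0(k)=\Z$, the unit map
$E\to K(k)\wedge E$ is an isomorphism on $\pi_0$. Its composite with the
equivalence of Proposition \ref{prop:realization} is the realization map,
so $\Kzar_0(X)\xrightarrow{\sim}K_0(X_k)$.
\end{proof}

\section{$K'$-theory and matroids.}\label{sec:matroids}

The theorem can also be stated for the spectrum $K'(X)$ of \cite{HW21},
the $K$-theory of partially cancellative sheaves. The translation is that
of \cite[Thm.\,3.5]{HW26}; we include the argument for completeness.

\begin{cor}\label{cor:Kprime}
Let $X$ be a smooth proper toric monoid scheme whose fan has $b$ maximal
cones. Then $K'(X)\simeq\Kzar(X)$ is a wedge of $b$ copies of $\bbS$. In
particular, $K'_n(X)\cong(\pi_n^s)^b$ is finite for $n>0$.
\end{cor}

\begin{proof}
The localization sequence for $K'$ is natural for open immersions
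\cite[5.3 and 5.3.1]{HW21}, so $K'$ is a sheaf on $X$. The theories $\KQ$
and $K'$ coincide on the pointed group $M(\sigma)_*$ \cite[1.4]{HW21}.
Neither changes when we adjoin free variables to obtain $A(\sigma)$, by
Section \ref{sec:K} for $\KQ$ and by \cite[4.6]{HW21} for $K'$. Thus
$\KQ\to K'$ is an equivalence on stalks, and $\Kzar(X)\simeq K'(X)$ by
Lemma \ref{lem:holim}.

The number of spheres is the Euler characteristic of $\Kzar(X)$. By
Proposition \ref{prop:smooth}, this is $\sum_\sigma\chi(BM(\sigma))$. The
sum equals $b$, because $\chi(T^c)=0$ for $c>0$.
\end{proof}

The $K$-theory of a matroid is, by definition, $\Kzar$ of the monoid
scheme of its Bergman fan \cite[0.1]{HW26}.

\begin{ex}
For the Boolean matroid $U_{n,n}$ this fan is the permutohedral fan, which
is smooth and complete and has $n!$ maximal cones. Hence
$K_i(U_{n,n})\cong(\pi_i^s)^{n!}$ for all $i$.
\end{ex}

\begin{rem}
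Both filtrations apply to any loopless matroid, say of rank $r+1$ on $d+1$
elements. Its Bergman fan is smooth. Since the lattice of flats is
shellable \cite{Bj}, the space $|P|/|Q|$ in the proof of Proposition
\ref{prop:proper} is homotopy equivalent to a wedge of spheres of
dimension $r-\dim\sigma$, while $BM(\sigma)$ is a torus of dimension
$d-\dim\sigma$. So the $K$-theory of the matroid is a finite spectrum with
homology only in degrees $0,\dots,d-r$.
\end{rem}

\end{document}
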